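\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\bC}{\mathbf C}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\graph}{graph}

\title[Regularity of stable phase interfaces]{A short proof of the regularity of stable phase interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength\parskip{5pt}

\begin{abstract}
Tonegawa and Wickramasekera proved that a limit-interface of stable critical points of the van der Waals--Cahn--Hilliard energies, with bounded amplitude and energy, is a smooth embedded stable minimal hypersurface outside a closed set of codimension at least $7$.

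We give a short proof of this theorem, in all dimensions, which does not use Wickramasekera's regularity theory for stable varifolds. The regularity theorems needed are those of Allard and Schoen--Simon. Near a point with a planar tangent cone of higher multiplicity, we use the square integrability of the curvature to split the interface into stationary varifolds of multiplicity one.
\end{abstract}

\maketitle

\section{Introduction}

Given a bounded domain $\Omega\subset\R^n$, $n\ge2$, and a double-well potential $W$ with wells at $\pm1$, the van der Waals--Cahn--Hilliard energy is
\[
E_\e(u)=\int_\Omega\frac{\e|\nabla u|^2}{2}+\frac{W(u)}{\e}\,dx .
\]
As $\e\to0^+$, the energy of a family of critical points with $E_\e$ bounded concentrates on a generalized hypersurface $V$, the limit-interface. For minimizers, L.~Modica (\cite{Modica}) and P.~Sternberg (\cite{Sternberg}) showed that the interface minimizes area. For general critical points, J.~Hutchinson and Y.~Tonegawa (\cite{HT}) showed that $V$ is a stationary integral varifold. For stable ones, Tonegawa (\cite{T}) obtained a stability inequality for $V$, and regularity when $n=2$. Tonegawa and N.~Wickramasekera (\cite{TW}) then treated every $n$: \emph{a stable limit-interface is a smooth embedded stable minimal hypersurface apart from a singular set which is empty for $n\le7$, discrete for $n=8$, and of dimension at most $n-8$ in general.}

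The difficulty is higher multiplicity. The theory of R.~Schoen and L.~Simon (\cite{SS}) applies only when the singular set is already known to be small, and nothing of the kind is known a priori about the singular points with a planar tangent cone. The proof in \cite{TW} first excludes junctions of three or more half-hyperplanes, outside an exceptional set, by means of the fine analysis of transition layers in \cite[Section~5]{HT}. It then appeals to the general regularity theory of \cite{W}, a paper of some 160 pages. As far as we know, the dependence on \cite{W} has not been removed since; see \cite{LPS} for a recent account.

We remove it here, using two properties of limit-interfaces which are not among the hypotheses of \cite{W}. First, every blow-up of a stable limit-interface is again one, and \emph{no} stable limit-interface is a junction of half-hyperplanes. Second, the second fundamental form of the regular part is square integrable up to the singular set. Consider a point with a planar tangent cone of multiplicity $Q$, and let $K$ be the set where the density is at least $Q$. By the first property and induction on $Q$, the interface consists off $K$ of $Q$ ordered smooth sheets, which become parallel as they approach almost any point of $K$. By the second, we can cut off where the angle between two sheets is small, and deduce that the sheets exert equal forces on $K$. The forces sum to zero. Hence each sheet, completed by $K$, is stationary, and Allard's theorem applies to it. No excess decay or linearization argument is needed. This is done in Section~\ref{sec3}. Junctions are excluded in Section~\ref{sec4}, where a Poincar\'e inequality replaces the analysis of individual layers.

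Several ideas are borrowed. Rescaling so that the diffuse curvature tends to zero, and reaching a contradiction from the total curvature of level curves in two-dimensional slices, is the strategy of \cite{TW}. Induction on the density, with \cite{SS} applied in the region of lower density and the Hopf lemma applied at the end, follows \cite{W}. Cutting off along level sets of a tilt function goes back to \cite{SS}, and Lemma~\ref{present} is in the spirit of Allard's strong constancy lemma (\cite{A2}). What we believe to be new is the combination of Lemmas~\ref{flat} and~\ref{split}, and the proof of Lemma~\ref{present}.

Among related works, C.~Bellettini (\cite{B}) has given a short proof of the Schoen--Simon sheeting theorem, and M.~Luchese (\cite{L}) studies sheetwise stationarity for unions of $C^{1,\alpha}$ graphs. The graphical structure of the diffused interfaces themselves is established for $n\le10$ in \cite{LLW}. We do not rely on these results.

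\section{Hypotheses and the main result}\label{sec2}

We state the theorem and then the known results used in its proof. The hypotheses are those of \cite{TW}:
\begin{itemize}
\item[(A1)] $W\in C^3(\R)$ is non-negative and has exactly three critical points: minima at $\pm1$, where $W=0$ and $W''>0$, and a local maximum $t_0\in(-1,1)$.
\item[(A2)] $\e_i\to0^+$, and the functions $u_i\in H^1(\Omega)$ satisfy $E_{\e_i}(u_i)\le c_1$ and $\sup_\Omega|u_i|\le c_2$.
\item[(A3)] Each $u_i$ is a stable critical point: $\e_i^2\Delta u_i=W'(u_i)$ weakly, and
$\int_\Omega\e_i|\nabla\phi|^2+\e_i^{-1}W''(u_i)\phi^2\ge0$ for all $\phi\in C^1_c(\Omega)$.
\end{itemize}
By interior elliptic estimates on balls of radius $\e_i$, we have $u_i\in C^3(\Omega)$, and $\e_i|\nabla u_i|$ is bounded on compact sets uniformly in $i$.

Put $m=n-1$. All varifolds are $m$-dimensional, and our terminology is that of \cite{Simon}. We write $\|V\|$ for the weight of $V$, $\Theta(V,x)$ for its density, $|M|$ for the multiplicity one varifold of a rectifiable set $M$, and $V_{x,r}$ for the image of $V$ under $y\mapsto(y-x)/r$. The set $\reg V$ consists of the points near which $\spt\|V\|$ is a smooth embedded hypersurface, $A$ is its second fundamental form, and $\sing V=\spt\|V\|\setminus\reg V$. Balls without a specified center are centered at $0$.

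Let $\bn_i=\nabla u_i/|\nabla u_i|$, with the convention that $\bn_i$ and $\nabla\bn_i$ vanish where $\nabla u_i=0$. With $\sigma=\int_{-1}^1\sqrt{W/2}$, the varifold of $u_i$ is
\[
V_{\e_i}(\phi)=\frac1\sigma\int_{\{\nabla u_i\ne0\}}\phi(x,\bn_i^\perp)\,\frac{\e_i}{2}|\nabla u_i|^2\,dx .
\]

\begin{thm}[\cite{TW}]\label{main}
Assume (A1)--(A3), and suppose that $V_{\e_i}\to V$ as varifolds on $\Omega$. Then $\sing V$ is empty when $2\le n\le7$ and discrete when $n=8$, and $\Hm^{n-8+\gamma}(\sing V)=0$ for every $\gamma>0$ when $n\ge9$. Moreover, $\reg V$ is a smooth embedded stable minimal hypersurface.
\end{thm}

The next two statements contain all that we quote about phase transitions.

\begin{thm}[{\cite[Theorem 1, Proposition 4.3]{HT}, \cite[Theorem 3]{T}}]\label{known}
Under the hypotheses of Theorem~\ref{main}:
\begin{itemize}
\item[(1)] $V$ is stationary and integral.
\item[(2)] The measures $\big(\frac{\e_i}2|\nabla u_i|^2+\e_i^{-1}W(u_i)\big)dx$ converge to $2\sigma\|V\|$ in $\Omega$.
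\item[(3)] Given $s\in(0,1)$ and a compact subset of $\Omega\setminus\spt\|V\|$, we have $|u_i|>s$ on that set for all large $i$.
\item[(4)] $\int_{\reg V}|A|^2\phi^2\,d\|V\|\le\int|\nabla\phi|^2\,d\|V\|$ for all $\phi\in C^1_c(\Omega)$.
\end{itemize}
\end{thm}

In \cite{T}, (4) is proved for the generalized second fundamental form, which agrees with $A$ on $\reg V$. The multiplicity is locally constant on $\reg V$, by the constancy theorem. Taking $\phi$ constant along normals near $\reg V$ therefore shows that $\reg V$ is a stable minimal hypersurface. Since $\phi$ need not vanish near $\sing V$, (4) also gives $\int_{B\cap\reg V}|A|^2\,d\Hm^m<\infty$ for every ball $B\subset\subset\Omega$.

\begin{lemma}[\cite{SZ}, \cite{PT}]\label{SZ}
Under (A3), for all $\phi\in C_c^1(\Omega)$,
\[
\int|\nabla\bn_i|^2|\nabla u_i|^2\phi^2\,dx\le\int|\nabla u_i|^2|\nabla\phi|^2\,dx .
\]
\end{lemma}

This is the stability inequality tested with $|\nabla u_i|\phi$. From now on $n\ge3$; the case $n=2$ will follow by adding a variable.

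Call a stationary integral varifold $T$ \emph{tame} if $\reg T$ is stable and $\Hm^{m-2}(\sing T)=0$. Let $Z=B^m_{1/2}\times(-\frac12,\frac12)$.

\begin{thm}[{\cite[Theorems 1--3]{SS}; see also \cite[Section 1]{B}}]\label{SS}
\leavevmode
\begin{itemize}
\item[(1)] If $T$ is tame, then $\sing T$ is empty for $m\le6$, discrete for $m=7$, and $\Hm^{m-7+\gamma}$-null for every $\gamma>0$ for $m\ge8$.
\item[(2)] Suppose that tame varifolds $T_k$ converge in $B_1$ to $Q|\{x_n=0\}|$. Then for large $k$, we have $T_k=\sum_{j=1}^Q|\graph f_j|$ in $Z$. Here $f_1\le\dots\le f_Q$ are smooth solutions of the minimal surface equation, any two of which are identical or nowhere equal, and they tend to $0$ in $C^2(B^m_{1/2})$ as $k\to\infty$.
\end{itemize}
\end{thm}

(The theorems of \cite{SS} are applied to $\reg T$, which is two-sided in any ball because a ball minus $\sing T$ is simply connected. In (2) each graph is repeated according to its multiplicity, and convergence of mass fixes the total at $Q$.)

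We use freely the monotonicity formula and Allard's compactness and regularity theorems (\cite{A1,Simon}), as well as the following standard facts (\cite{White}). For a stationary integral cone $\bC$, the \emph{spine} $S(\bC)=\{x:\Theta(\bC,x)=\Theta(\bC,0)\}$ is a subspace along which $\bC$ is translation invariant. At a point of $\spt\|\bC\|\setminus S(\bC)$ the density is less than $\Theta(\bC,0)$, and every tangent cone has a spine of larger dimension. Finally, by Almgren's stratification, the points of a stationary integral varifold at which all tangent cones have spines of dimension at most $k$ form a set of Hausdorff dimension at most $k$.

Fix $W$ and $c_2$. For $U\subset\R^n$ open, let $\V(U)$ be the set of varifolds on $U$ which, in each ball $B\subset\subset U$, are the limit of $V_{\e_i}$ for some sequence satisfying (A1)--(A3) on $B$, with some $c_1$. Theorem~\ref{known} applies to them in each such ball.

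\begin{lemma}\label{closed}
The classes $\V(U)$ are preserved by rigid motions and dilations. If $V\in\V(U)$, $x_k\to x\in U$, $r_k\to0$ and $V_{x_k,r_k}\to T$, then $T\in\V(\R^n)$.
\end{lemma}

\begin{proof}
If $u$ is a stable critical point of $E_\e$, then $u(a+r\,\cdot)$ is one of $E_{\e/r}$, and the associated varifolds correspond. This gives the first statement. Now fix a ball $B$. For large $k$, Theorem~\ref{known}(2) lets us choose a stable critical point on $B$, with parameter less than $1/k$, whose varifold is within $1/k$ of $V_{x_k,r_k}$ in a metric for varifold convergence on $B$, and whose energy is at most $2\sigma\|V_{x_k,r_k}\|(\overline B)+1$. These energies are bounded, and the varifolds converge to $T$ in $B$.
\end{proof}

\section{Regularity at flat points and the proof of the main theorem}\label{sec3}

In this section we prove Theorem~\ref{main}, assuming the following structural condition. It is proved in Section~\ref{sec4}, independently of the present section.

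\begin{prop}\label{nojunction}
No cone in $\V(\R^n)$ has a spine of dimension $m-1$.
\end{prop}

Call a point of $\spt\|V\|$ \emph{flat} if some tangent cone there is a hyperplane with multiplicity. The density at such a point is an integer. By Proposition~\ref{nojunction}, Lemma~\ref{closed} and stratification, every $V\in\V(U)$ satisfies
\begin{equation}\label{null}
\Hm^{m-1}\big(\{x\in\spt\|V\|:x\text{ is not flat}\}\big)=0 .
\end{equation}

\begin{prop}\label{flatreg}
Every flat point of a varifold in $\V(U)$ is regular.
\end{prop}

We argue by induction on the density. \emph{Fix an integer $Q\ge1$, and assume that flat points of density less than $Q$ are regular, for all $U$ and all members of $\V(U)$.} For $Q=1$ this assumption is empty.

\begin{lemma}\label{tame}
Every $V\in\V(U)$ is tame in the open set $\{\Theta(V,\cdot)<Q\}$. Every cone $\bC\in\V(\R^n)$ with $\Theta(\bC,0)\le Q$ is tame.
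\end{lemma}

\begin{proof}
We first show that such a cone is either a hyperplane with multiplicity or has $\dim S(\bC)\le m-3$. By Proposition~\ref{nojunction}, we need only exclude $\dim S(\bC)=m-2$. In that case, every point of $\spt\|\bC\|\setminus S(\bC)$ has density less than $Q$. It is flat by Proposition~\ref{nojunction}, and hence regular. So $\spt\|\bC\|$ is the product of $\R^{m-2}$ with the cone over a disjoint union of great circles in $\mathbb S^2$. Any two great circles meet, so $\bC$ is a hyperplane with multiplicity, and $\dim S(\bC)=m$, a contradiction.

A singular point of $V$ of density less than $Q$ is not flat, so all its tangent cones have spines of dimension at most $m-3$. Stratification gives the first assertion. The second follows, since a non-planar $\bC$ has density less than $Q$ off the $\Hm^{m-2}$-null set $S(\bC)$.
\end{proof}

Now fix $V\in\V(U)$ and a flat point $p$ of density $Q$, and set
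\[
M=\spt\|V\|,\qquad K=\{\Theta(V,\cdot)\ge Q\},\qquad d=\dist(\cdot,K).
\]
The set $K$ is closed in $U$ and contains $p$. For a varifold $T$, with $\nu$ denoting a unit normal to the plane variable, define
\[
\Pi(T)=\int(1-|x|)^+\,\nu\otimes\nu\,dT,\qquad
D(T)=\min_{|e|=1}\int(1-|x|)^+\big(1-(\nu\cdot e)^2\big)\,dT .
\]
Both are continuous under varifold convergence. A stationary integral cone has $x\cdot\nu=0$ almost everywhere, so it has $D=0$ exactly when it is a hyperplane with multiplicity.

\begin{lemma}\label{flat}
Let $q$ be any flat point of $V$ of density $Q$. If $y_k\in K$, $y_k\to q$ and $r_k\to0$, then every subsequential limit of $V_{y_k,r_k}$ is a hyperplane through $0$ with multiplicity $Q$.
\end{lemma}

\begin{proof}
There is $\tau_0>0$ such that no cone in $\V(\R^n)$ of density $Q$ has $0<D\le\tau_0$. Otherwise, a sequence of such cones with $D\to0$ would subconverge to a hyperplane of multiplicity $Q$. By Lemma~\ref{tame} and Theorem~\ref{SS}(2), they would eventually be regular at $0$, and hence have $D=0$.

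Let $s_k\to0$ be arbitrary. By monotonicity, for each fixed $R$ the mass ratio of $V$ in $B_{Rs_k}(y_k)$ is at least $\Theta(V,y_k)\ge Q$ and at most $\Theta(V,q)+o(1)=Q+o(1)$. So every subsequential limit of $V_{y_k,s_k}$ has all mass ratios at $0$ equal to $Q$. It is therefore a cone of density $Q$, and it lies in $\V(\R^n)$ by Lemma~\ref{closed}.

If the lemma failed, we would thus have $D(V_{y_k,r_k})>\tau_0$ along a subsequence. As $q$ is flat, we can choose $\rho_k\to0$ so slowly that $|y_k-q|/\rho_k\to0$ and $V_{q,\rho_k}$ converges to a hyperplane with multiplicity. Then $D(V_{y_k,\rho_k})\to0$. By continuity, $D(V_{y_k,s_k})=\tau_0$ for some $s_k$ between $r_k$ and $\rho_k$. A limit of $V_{y_k,s_k}$ contradicts the choice of $\tau_0$.
\end{proof}

We next divide $M\setminus K$ into $Q$ sheets near $p$. To order them we need an upward direction. Suppose that $x\to p$ and $r\to0$ with $r\ge2d(x)$. Lemma~\ref{flat}, applied at a point of $K$ nearest to $x$, shows that $V_{x,r}$ subconverges to a hyperplane of multiplicity $Q$ meeting $\overline{B_{1/2}}$. Hence, for small $\rho$, the largest eigenvalue of $\Pi(V_{x,r})$ is simple on
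\[
\{(x,r):x\in B_\rho(p),\ r>0,\ 2d(x)\le r\le2\rho\}.
\]
This set is contractible, as one sees by increasing $r$ to $2\rho$. So there is a continuous choice $e(x,r)$ of a corresponding unit eigenvector. Put $e(x)=e(x,2d(x))$ for $x\in B_\rho(p)\setminus K$.

Say that $z\in M\setminus K$ is \emph{$\delta$-good} if the following holds in some orthonormal coordinates with origin $z$ and unit of length $d(z)$: in $Z$, the varifold $V$ is a sum of graphs $f_1\le\dots\le f_Q$ as in Theorem~\ref{SS}(2), with $\|f_j\|_{C^2}\le\delta$, and $|e-e_n|\le\delta$. We denote this cylinder by $Z_z$ in the original coordinates. We claim:
\begin{equation}\label{good}
\begin{gathered}
\text{if $q\in B_\rho(p)$ is flat of density $Q$ and $\delta>0$, then}\\
\text{every $z\in M\setminus K$ close enough to $q$ is $\delta$-good.}
\end{gathered}
\end{equation}
Indeed, let $z_k\in M\setminus K$ tend to $q$. By Lemma~\ref{flat}, $V_{z_k,d(z_k)}$ subconverges on $\R^n$ to a hyperplane of multiplicity $Q$. This hyperplane contains $0$, and we take it to be $\{x_n=0\}$. The varifolds are tame in $B_1$ by Lemma~\ref{tame}, so Theorem~\ref{SS}(2) provides the graphs. On $Z_{z_k}$ the function $d$ is comparable to $d(z_k)$, so the same convergence shows that the line spanned by $e$ tends uniformly to the $x_n$-axis there. The cylinder is connected, so after a possible reflection $e\to e_n$ uniformly. This proves \eqref{good}.

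Fix a small $\delta=\delta(n)>0$. After a translation and a dilation, we may assume that $p=0$, that $\rho\ge8$, that $\Theta(V,\cdot)<Q+1$ in $B_4$, and that every point of $(M\setminus K)\cap B_4$ is $\delta$-good. Let $M_j$ be the set of $z\in(M\setminus K)\cap B_4$ which lie on the $j$-th graph of $Z_z$.

These labels are consistent. Suppose that $z'\in M\cap B_4$ lies in the concentric cylinder $\frac12Z_z$. The line through $z'$ with direction $e(z')$ is almost vertical in both $Z_z$ and $Z_{z'}$. In either description it meets each graph once, within distance $C\delta d(z)$ of $z'$, and it meets them in increasing order. The number of graphs through a point is the density of $V$ there. So $z'$ lies on the $j$-th graph of $Z_z$ if and only if it lies on the $j$-th graph of $Z_{z'}$. Taking $z'=z$ shows that the choice of coordinates is irrelevant.

Thus $M_j\subset\reg V$ is a smooth embedded minimal hypersurface, relatively closed in $B_4\setminus K$, and equal to $\graph f_j$ in $B_4\cap\frac12Z_z$. Let $\nu_j$ be its unit normal with $\nu_j\cdot e>0$. Since $\Theta(V,\cdot)=Q$ at $\Hm^m$-almost every point of $K\cap B_4$, we have
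\begin{equation}\label{sum}
V=\sum_{j=1}^QV_j\quad\text{in }B_4,\qquad\text{where } V_j=|M_j|+|K\cap B_4| .
\end{equation}

\begin{lemma}\label{split}
Each $V_j$ is stationary in $B_1$.
\end{lemma}

\begin{proof}
Fix $j$ and $X\in C^1_c(B_1;\R^n)$. The first variations of $V_1,\dots,V_Q$ sum to zero, so it suffices to show that they are equal, that is,
\begin{equation}\label{equal}
\int_{M_1}\dv_{M_1}X\,d\Hm^m=\int_{M_j}\dv_{M_j}X\,d\Hm^m .
\end{equation}

Let $\Sigma=M_1\cap B_3$. The normal line at $z\in\Sigma$ meets the $j$-th graph of $Z_z$ in a single point
\[
\Psi(z)=z+w(z)\nu_1(z),\qquad |w(z)|\le C\delta d(z).
\]
Both sheets have $|A|\le C\delta/d$. Hence $\Psi$ is a diffeomorphism of $\Sigma$ onto an open set $\Sigma'\subset M_j$ containing $M_j\cap B_1$, and its inverse is the nearest point projection to $M_1$. On $\Sigma$ define
\[
h=|w|+|\nu_j\circ\Psi-\nu_1|,\qquad a=1+|A|+|A|\circ\Psi .
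\]
For a unit tangent vector $\xi$, the vector
\[
D\Psi(\xi)=\xi+wD_\xi\nu_1+(D_\xi w)\nu_1
\]
is orthogonal to $\nu_j\circ\Psi$, and its first two terms are orthogonal to $\nu_1$. It follows that $|\nabla w|\le C|\nu_j\circ\Psi-\nu_1|\le C\delta$. Writing $\iota$ for the inclusion of $T_z\Sigma$ in $\R^n$, we obtain
\begin{equation}\label{est}
|D\Psi-\iota|\le C\min\{\delta,\,ha\},\qquad|\nabla h|\le Ca\quad\text{a.e.}
\end{equation}
By Theorem~\ref{known}(4), $a\in L^2(\Sigma)$. Every flat point of $K\cap B_4$ has density $Q$, so by \eqref{good}, $h(z)\to0$ whenever $z$ tends to such a point.

For $\tau>0$ let $\eta=\min\{1,(h/\tau-1)^+\}$ and $\eta'=\eta\circ\Psi^{-1}$. We claim that
\begin{equation}\label{cut}
\int_\Sigma\big(\eta\dv_\Sigma X+X\cdot\nabla\eta\big)=0,\qquad
\int_{\Sigma'}\big(\eta'\dv_{\Sigma'}X+X\cdot\nabla\eta'\big)=0 .
\end{equation}
Let $F$ be the intersection of $K\cap\overline{B_1}$ with the closure of $\{h\ge\tau\}$. It is compact and contains no flat point, so $\Hm^{m-1}(F)=0$ by \eqref{null}. Cover $F$ by finitely many balls with $\sum r_l^{m-1}$ small, and use the bound $\|V\|(B_r(x))\le Cr^m$. This gives Lipschitz functions $0\le\zeta_k\le1$ which vanish near $F$, tend to $1$ off $F$, and satisfy $\int|\nabla\zeta_k|\,d\|V\|\to0$. The field $\zeta_k\eta X$ has compact support in $\Sigma$. Since $|\Psi(z)-z|\le C\delta d(z)$, the field $\zeta_k\eta'X$ likewise has compact support in $\Sigma'$. Both hypersurfaces are minimal, so the tangential divergences of these fields integrate to zero. The gradients $\nabla\eta$ and $\nabla\eta'$ are integrable by \eqref{est}, and letting $k\to\infty$ gives \eqref{cut}.

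By the area formula,
\[
\int_{\Sigma'}X\cdot\nabla\eta'=\int_\Sigma(X\circ\Psi)\cdot L(\nabla\eta),\qquad
L=(J\Psi)\,D\Psi\,(D\Psi^*D\Psi)^{-1},
\]
where $J\Psi$ is the Jacobian. The map $L$ depends smoothly on $D\Psi$ and equals $\iota$ when $D\Psi=\iota$. So $|L-\iota|\le Cha$, and also $|X\circ\Psi-X|\le Ch$, with $C$ now depending on $X$. Subtracting the identities in \eqref{cut} yields
\[
\left|\int_\Sigma\eta\dv_\Sigma X-\int_{\Sigma'}\eta'\dv_{\Sigma'}X\right|
\le C\int_\Sigma ha\,|\nabla\eta|\le C\int_{\{\tau\le h\le2\tau\}}a^2 .
\]
The right side tends to $0$ with $\tau$, because $a\in L^2(\Sigma)$, while $\eta$ tends to the characteristic function of $\{h>0\}$. So the integrals in \eqref{equal} agree over $\{h>0\}$ and its image under $\Psi$. On $\{h=0\}$ we have $\Psi(z)=z$ and $\nu_j=\nu_1$, so the remaining parts agree as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{flatreg}]
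We have $p\in\spt\|V_j\|$ for every $j$. Indeed, either $M=K$ near $p$, in which case $V_j=V/Q$ there, or $p$ is a limit of points $z\in M\setminus K$, each of which is within $d(z)$ of $M_j$. As $V_j$ is stationary and integral, $\Theta(V_j,p)\ge1$. By \eqref{sum} these $Q$ densities add up to $Q$, so each equals $1$.

By Allard's theorem, each $V_j$ is a smooth minimal hypersurface of multiplicity one near $p$. They have the same tangent hyperplane at $p$, because $p$ is flat. Write them as graphs of functions $g_j$ over a small ball in this hyperplane. A difference $v=g_i-g_j$ vanishes at the center and solves a linear elliptic equation with smooth coefficients and no zeroth order term. If $v\not\equiv0$, the Hopf lemma, in a ball contained in $\{v\ne0\}$ and touching $\{v=0\}$, gives a point where $v=0$ and $Dv\ne0$. The two graphs then cross transversally along an $(m-1)$-dimensional manifold. No point of this manifold is flat, contrary to \eqref{null}. Hence all the $g_j$ coincide and $p$ is regular. This completes the induction.
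\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have already noted that $\reg V$ is minimal and stable. Let $n\ge3$. By Proposition~\ref{flatreg}, Lemma~\ref{tame} holds for every $Q$. So $V\in\V(\Omega)$ is tame, and Theorem~\ref{SS}(1) gives the assertions about $\sing V$. If $n=2$, regard the $u_i$ as functions on $\Omega\times(0,1)$. They still satisfy (A1)--(A3), and the limit-interface is the product of $V$ with $(0,1)$. This product has no singular points, so neither does $V$.
\end{proof}

\section{Proof of the structural condition}\label{sec4}

It remains to prove Proposition~\ref{nojunction}. Suppose that $\bC\in\V(\R^n)$ is a cone with spine $\{0\}\times\R^{n-2}$, and write $x=(y,z)\in\R^2\times\R^{n-2}$. Then $\spt\|\bC\|=Y\times\R^{n-2}$, where $Y$ is a finite union of rays from $0$. There are at least three rays, since a stationary cone with fewer is a hyperplane with constant multiplicity.

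We first choose a good approximating sequence. Start with any sequence satisfying (A1)--(A3) in $B_2$ whose varifolds converge to $\bC$. By Lemma~\ref{SZ}, the integrals $\int_{B_1}\e_i|\nabla\bn_i|^2|\nabla u_i|^2$ are bounded. For small $r$, the ball $B_1$ contains at least $cr^{2-n}$ disjoint balls $B_{4r}(x_0)$ centered on the spine. Along a subsequence, the integral over one of them is therefore at most $Cr^{n-2}$. Passing to $u_i(x_0+r\,\cdot)$ and $\e_i/r$ multiplies this integral by $r^{3-n}$ and leaves the limit $\bC$ unchanged. Let $r\to0$ and take a diagonal sequence, bounding the energies by Theorem~\ref{known}(2). We obtain a sequence satisfying (A1)--(A3) in $B_4$ with
\[
V_{\e_i}\to\bC,\qquad\int_{B_4}\e_i|\nabla\bn_i|^2|\nabla u_i|^2\,dx\to0 .
\]
We now drop the index $i$. For each $s\in(0,1)$, the energy bound shows that $\{|u|\le s\}$ has volume at most $C(s)\e$. By the Cauchy--Schwarz inequality,
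\begin{equation}\label{L1}
\int_{B_4\cap\{|u|\le s\}}|\nabla\bn||\nabla u|\,dx\to0 .
\end{equation}

For a ray $R$ of $Y$, choose coordinates in which $R=\{y_1\ge0,\ y_2=0\}$. Let $I_R=[1,2]\times[-\vartheta,\vartheta]$, with $\vartheta\in(0,1)$ so small that this rectangle meets no other ray. The next lemma says that $u$ leaves the wells near $R$ in most slices.

\begin{lemma}\label{present}
There is $s_1\in(0,1)$ such that, for each ray $R$, the measure of the set
$\{z\in B_1^{n-2}:|u(\cdot,z)|\ge s_1\text{ on all of }I_R\}$
tends to $0$.
\end{lemma}

\begin{proof}
Let $\psi(t)=(t^2-1)(t-t_0)$. By (A1), $\psi W'\ge0$ on $\R$. Both zeros of $\psi'$ lie in $(-1,1)$, so there are $s_0\in(0,1)$ and $c>0$ with $\psi'(t)\ge c$ for $|t|\ge s_0$. Let $\mathcal B=I_R\times B_1^{n-2}$. Take $\phi\ge0$ of class $C^1$, compactly supported in the interior of $\mathcal B$, with $\int\phi\,d\|\bC\|>0$. Testing the equation with $\phi\,\psi(u)$ gives
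\[
\int\phi\,\psi'(u)\,\e|\nabla u|^2\le-\int\e\,\psi(u)\nabla u\cdot\nabla\phi=O(\sqrt\e).
\]
Consequently
\[
\int\phi\,\e|\nabla u|^2\le C\int_{\{|u|\le s_0\}}\phi\,\e|\nabla u|^2+o(1),
\]
and the left side has a positive limit. Let $\bn_2$ be the $y_2$-component of $\bn$. Varifold convergence gives $\int_{\mathcal B}(1-\bn_2^2)\,\e|\nabla u|^2\to0$. Since $\e|\nabla u|\le C$ on $\mathcal B$, we conclude that
\begin{equation}\label{mean}
\liminf\int_{\mathcal B\cap\{|u|\le s_0\}}\bn_2^2\,|\nabla u|\,dx>0 .
\end{equation}

Fix $s_1\in(s_0,1)$ and $\beta\in C^1_c((-s_1,s_1))$ with $0\le\beta\le1$ and $\beta=1$ on $[-s_0,s_0]$. Writing $\partial_2=\partial/\partial y_2$, define on $(1,2)\times B_1^{n-2}$
\[
G(y_1,z)=\int_{-\vartheta}^{\vartheta}\beta(u)\,\bn_2\,\partial_2u\,dy_2
=\int_{-\vartheta}^{\vartheta}\beta(u)\,\bn_2^2\,|\nabla u|\,dy_2 .
\]
By \eqref{mean}, the mean value $\overline G$ stays bounded away from $0$. Let $\partial$ be the derivative in any coordinate other than $y_2$. Then
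\[
\partial\big(\beta(u)\bn_2\,\partial_2u\big)-\partial_2\big(\beta(u)\bn_2\,\partial u\big)
=\beta(u)\big(\partial\bn_2\,\partial_2u-\partial_2\bn_2\,\partial u\big)\quad\text{a.e.}
\]
(The two functions differentiated on the left are locally Lipschitz and vanish on $\{\nabla u=0\}$, so their gradients vanish almost everywhere on that set.) By Theorem~\ref{known}(3), eventually $\beta(u)=0$ on the faces $y_2=\pm\vartheta$. Integrating in $y_2$ and using \eqref{L1}, we obtain $\|\nabla G\|_{L^1}\to0$. The Poincar\'e inequality gives $\|G-\overline G\|_{L^1}\to0$, so the measure of $\{G=0\}$ tends to $0$. For each $z$ in the set of the lemma, $G(\cdot,z)\equiv0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nojunction}]
As $Y$ has at least three rays, two consecutive rays $R_1,R_2$ bound an open sector of angle less than $\pi$. Join $I_{R_1}$ to $I_{R_2}$ by a segment $\ell$ inside this sector, and fix $s_2\in(s_1,1)$. By Theorem~\ref{known}(3), eventually $|u|>s_2$ on the connected set $\ell\times B_1^{n-2}$. Passing to a subsequence, we may assume that $u>s_2$ there; the other sign is treated in the same way. Consider the level curves
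\[
\Gamma_{z,t}=\{y\in B^2_3:u(y,z)=t\}.
\]
By Lemma~\ref{present} and the intermediate value theorem, for all $z\in B_1^{n-2}$ outside a set of measure $o(1)$ and all $t\in(s_1,s_2)$, the set $\Gamma_{z,t}$ meets both $I_{R_1}$ and $I_{R_2}$.

By Sard's theorem, for each $z$ almost every $t$ is a regular value of $u(\cdot,z)$. Then $\Gamma_{z,t}$ is a properly embedded $1$-manifold in $B_3^2$. Its unit tangent $\xi$, viewed as a vector in $\R^n$, is orthogonal to $\nabla u$. So its curvature $\kappa$ satisfies
\[
|\kappa|\,|\nabla_yu|=|\nabla^2u(\xi,\xi)|=|\nabla u|\,|\xi\cdot D_\xi\bn|\le|\nabla u||\nabla\bn| .
\]
The co-area formula in each slice and \eqref{L1} give
\[
\int_{B_1^{n-2}}\int_{s_1}^{s_2}\int_{\Gamma_{z,t}}|\kappa|\,d\Hm^1\,dt\,dz\to0 .
\]
We can therefore choose regular level curves $\Gamma_i=\Gamma_{z_i,t_i}$ of $u_i$ which meet both rectangles and whose total curvature tends to $0$.

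For $l=1,2$, take a component of $\Gamma_i$ meeting $I_{R_l}$. Its unit tangent varies by $o(1)$. So it is not a closed curve, and it leaves every compact subset of $B_3^2$ in both directions. Along a subsequence, it converges locally in $C^1$ to a chord of $B_3^2$ meeting $I_{R_l}$. This chord lies in $Y$ by Theorem~\ref{known}(3), so it is the diameter in the direction of $R_l$. The two diameters cross transversally at $0$. For large $i$, two arcs of $\Gamma_i$ therefore cross transversally, which is impossible because $\Gamma_i$ is embedded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem{A2} W.~K. Allard, \emph{An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math. \textbf{44} (1986), 1--28.

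\bibitem{B} C. Bellettini, \emph{Extensions of Schoen--Simon--Yau and Schoen--Simon theorems via iteration \`a la De Giorgi}, Invent. Math. (2025); arXiv:2310.01340.

\bibitem{HT} J.~E. Hutchinson and Y. Tonegawa, \emph{Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory}, Calc. Var. Partial Differential Equations \textbf{10} (2000), 49--84.

\bibitem{LPS} M.~M.-C. Li, D. Parise and L. Sarnataro, \emph{Boundary behaviour of stable Allen--Cahn limit-interfaces in Riemannian manifolds}, arXiv:2610.04833.

\bibitem{LLW} Y. Liu, T. Luo, K. Wang, J. Wei, Y. Wei and K. Wu, \emph{Sheeting property and rigidity for stable solutions to the Allen--Cahn equation}, arXiv:2610.08499.

\bibitem{L} M. Luchese, \emph{Sheetwise stationarity for stationary unions of $C^{1,\alpha}$ graphs}, arXiv:2611.26148.

\bibitem{Modica} L. Modica, \emph{The gradient theory of phase transitions and the minimal interface criterion}, Arch. Rational Mech. Anal. \textbf{98} (1987), 123--142.

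\bibitem{PT} P. Padilla and Y. Tonegawa, \emph{On the convergence of stable phase transitions}, Comm. Pure Appl. Math. \textbf{51} (1998), 551--579.

\bibitem{SS} R. Schoen and L. Simon, \emph{Regularity of stable minimal hypersurfaces}, Comm. Pure Appl. Math. \textbf{34} (1981), 741--797.

\bibitem{Simon} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{3}, 1983.

\bibitem{Sternberg} P. Sternberg, \emph{The effect of a singular perturbation on nonconvex variational problems}, Arch. Rational Mech. Anal. \textbf{101} (1988), 209--260.

\bibitem{SZ} P. Sternberg and K. Zumbrun, \emph{Connectivity of phase boundaries in strictly convex domains}, Arch. Rational Mech. Anal. \textbf{141} (1998), 375--400.

\bibitem{T} Y. Tonegawa, \emph{On stable critical points for a singular perturbation problem}, Comm. Anal. Geom. \textbf{13} (2005), 439--459.

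\bibitem{TW} Y. Tonegawa and N. Wickramasekera, \emph{Stable phase interfaces in the van der Waals--Cahn--Hilliard theory}, J. Reine Angew. Math. \textbf{668} (2012), 191--210; arXiv:1007.2060.

\bibitem{White} B. White, \emph{Stratification of minimal surfaces, mean curvature flows, and harmonic maps}, J. Reine Angew. Math. \textbf{488} (1997), 1--35.

\bibitem{W} N. Wickramasekera, \emph{A general regularity theory for stable codimension 1 integral varifolds}, Ann. of Math. (2) \textbf{179} (2014), 843--1007.

\end{thebibliography}

\end{document}
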